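# DOES KNEADING OF ANY AMPLITUDE ERASE THE HISTORY OF A POWDER?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that periodic deformation at constant volume erases the initial stress in the hypoplastic laws of Gudehus–Bauer and von Wolffersdorff, with their full pressure and density dependence. In an explicit parameter range, every amplitude has exactly one periodic stress pattern, which attracts every initial stress tensor exponentially. The pattern determines the solid fraction. At large amplitudes the parameter restrictions can be dropped, and the transient takes a vanishing fraction of the first period. An example shows that forgetting under steady shear does not by itself imply forgetting under kneading.

## 1. INTRODUCTION

The stress in a powder depends on how the sample was prepared. A reproducible measurement therefore needs a treatment which removes this dependence. Steady shear is one such treatment, but a shear tester offers only a limited strain.

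Morgeneyer et al. [1] proposed periodic kneading at constant volume instead. They simulated two preparations at two solid fractions, with strains of 36% and 16%. At each solid fraction both preparations reached the same periodic stress pattern, after a transient shorter than a period. This leaves open whether all preparations do so, and whether small amplitudes suffice.

Later work shows that neither is automatic. Simulated glasses remember their preparation below a yield amplitude [2]. Convex elastoplastic models approach a periodic response which may depend on the initial state [3], and sufficient conditions for uniqueness are known for spring networks [4]. History dependence also occurs with Coulomb friction [5].

In this paper we treat hypoplasticity [6–8], a standard continuum description of granular materials. Its attracting, butterfly-shaped stress cycles are familiar from numerical element tests [9, 10]. The closest rigorous results concern simplified laws, under proportional strain paths [11] or under cyclic loading, notably with prescribed stress [12, 13]. We know of no proof that the cycle of the full law under prescribed strain is unique or attracting.

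We give such a proof. We show that every asymmetric stress loop accumulates strain, and that each amplitude has at most one symmetric loop. Half a period, followed by an exchange of axes, reverses the orientation of a plane of states. A theorem of Bonino [14] then excludes all other long-time behavior. Related topological arguments are used in population dynamics [15].

## 2. METHODS

### 2.1 Constitutive Law

The sample is homogeneous, and compression is positive. Put $p=\operatorname{tr}\sigma/3$, $\hat\sigma=\sigma/3p$, $r=\hat\sigma-I/3$ and $y=\ln(3p/h_s)$. For a strain rate $D$ without spin, the laws of [6–8] read

$$\dot\sigma=\frac{3p}{w(y)\,j}\Big[A^2D+\hat\sigma\,(\hat\sigma:D)-f(y)\,A\,(\hat\sigma+r)\,|D|\Big].\tag{1}$$

Here $j=1$ (Gudehus–Bauer) or $j=1+3|r|^2$ (von Wolffersdorff). Further, $A=\sqrt{2/3}\,kF$ with $k=2\sin\varphi/(3-\sin\varphi)$, where $\varphi$ is the critical friction angle. The factor $F$ is the positive root of

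$$F^2+\xi F=\frac{1-\xi^2}{1+\xi\cos3\theta},\qquad \xi=\sqrt{3/2}\,|r|,\qquad \cos3\theta=-\sqrt6\,\frac{\operatorname{tr}r^3}{|r|^3}.\tag{2}$$

We admit all states with $p>0$ and $\xi<1$, which includes every strictly compressive stress. On this set $F$ is locally Lipschitz and $0<F\le1$. A constant isotropic tensile strength may be added to $\sigma$ to represent cohesion (compare [16]).

The solid fraction $\nu$ fixes the void ratio $e=1/\nu-1$. With $X=\exp(ny)$ and $e_i=e_{i0}\exp(-X)$,

$$f=\Big(\frac{e\exp X-e_{d0}}{e_{c0}-e_{d0}}\Big)^{\alpha},\qquad w=\text{const}\cdot X\exp(\beta X)\frac{e_i}{1+e_i},\tag{3}$$

where $h_s,n,\alpha,e_{d0},e_{c0},e_{i0}$ and $\beta\ge1$ are material constants. We use only these properties of (3): $f$ and $w$ are smooth, positive and increasing, $f_y>0$, $f\to\infty$ as $y\to\infty$, and $w$ is integrable at $-\infty$. Let $f_0=f(-\infty)$. If $f_0<1$, define $y_c$ by $f(y_c)=1$.

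### 2.2 Reduced Equations

Let $d=\operatorname{diag}(1,-1,0)/\sqrt2$ and $s=\int|D|\,dt$. Kneading alternates $+$ and $-$ strokes, $D=\pm|D|d$, each of strain length $S$. The *mirror*, which exchanges axes 1 and 2, turns a $-$ stroke into a $+$ stroke, and we always describe $-$ strokes in this way. Let $M$ be the map "one $+$ stroke, then mirror". A full period is $M^2$.

Let a prime denote $d/d\tau$, where $d\tau=A\,ds/(wj)$. Equation (1) becomes

$$r'=Ad-fr,\qquad y'=(r:d)/A-f.\tag{4}$$

The part of $r$ orthogonal to $d$ obeys $r_\perp'=-fr_\perp$. On the invariant plane $r=\rho d$ we put $z=\rho/A$ and $\zeta=\int_0^\rho d\rho/A$. Then

$$\zeta'=1-fz,\qquad y'=P:=z-f,\qquad s'=w(y)h(z),\qquad dz/d\zeta=B(z),\tag{5}$$

with $z\in\mathbb R$ and $h=j/A$. The mirror is $z\mapsto-z$. With $q=k|z|$, equation (2) gives

$$F=(1+q+q^2)^{-1/2},\qquad B=\frac{1+q+q^2}{1+q/2},\qquad 1+3|r|^2=(1+q+3q^2)F^2 .$$

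Hence, for both laws,

$$B,h\text{ are even and nondecreasing in }|z|,\qquad B\ge1,\qquad zh_z\le2h.\tag{6}$$

The only equilibrium is the *critical state* $(z,y)=(1,y_c)$. Put $\Phi=\int f\,dy$ and $V=\int(z-1)\,d\zeta+\int(f-1)\,dy$. Differentiation gives

$$(\zeta+\Phi)'=1-f^2,\qquad \Big(y-\int_0^\zeta z\,d\zeta\Big)'=f(z^2-1),\qquad V'=-f(z-1)^2-(f-1)^2.\tag{7}$$

Write $g=w_y/w$ and $\ell=h_\zeta/h$. A perturbation at fixed strain satisfies

$$\begin{aligned}\delta\zeta'&=-Bf\,\delta\zeta-f_yz\,\delta y-(1-fz)(g\,\delta y+\ell\,\delta\zeta),\\ \delta y'&=B\,\delta\zeta-f_y\,\delta y-P\,(g\,\delta y+\ell\,\delta\zeta).\end{aligned}\tag{8}$$

The kink of $h$ at $z=0$ is harmless, because orbits cross this line transversally. The transverse displacement $\omega=(1-fz)\delta y-P\delta\zeta$ is unchanged by shifts along the orbit. It obeys

$$\omega'=-(Bf+f_y)\,\omega,\qquad \Big(\frac{1-fz}{\omega}\Big)'=\frac{f_y(1-z^2)}{\omega}.\tag{9}$$

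## 3. RESULTS

**Theorem.** *Let $k<f_0<1$.*

*(a) Suppose that $f_0\ge3/4$ and that, for some constant $\kappa$ and all $y\le y_c$,*

$$f_y/f\le\kappa\le1/16,\qquad 3\kappa\le g\le2/5.\tag{10}$$

*Then for every $S>0$ there is exactly one periodic stress pattern, and every solution converges to it exponentially. The pattern is diagonal, with $\sigma_2(s)=\sigma_1(s+S)$ and $\sigma_3=p$. Its lowest pressure increases strictly with $S$. For a given material (3), the pattern determines the solid fraction.*

*(b) Without the assumptions of (a), every compact set of initial states has constants $S_0,C,\gamma>0$ with the following property. For all $S\ge S_0$ these states approach one and the same pattern, with a deviation of at most $C\exp(-\gamma s)$.*

The constants in (b) do not depend on $S$. For a given accuracy and long strokes, the history is thus lost early in the first stroke.

The hypotheses are easy to check. With $X_c=\ln(e_{c0}/e)$, equation (3) gives for $y\le y_c$

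$$\frac{f_y}{f}\le\frac{\alpha nX_c\,e_{c0}}{e_{c0}-e_{d0}},\qquad n\le g\le n\Big[1+X_c\Big(\beta-\frac1{1+e_{i0}}\Big)\Big].$$

The calibration of Toyoura sand [17] has $\varphi=30^\circ$, $n=0.27$, $\alpha=0.18$, $\beta=1$ and $(e_{d0},e_{c0},e_{i0})=(0.61,0.98,1.10)$. Part (a) then covers $0.69\le e<0.98$, with $\kappa=0.046$ and $g\le0.32$. Part (b) covers $0.62\le e<0.98$.

The limit $f_0<1$, that is $e<e_{c0}$, is sharp. A periodic solution has $r_\perp=0$ and $(\Phi+|\zeta|)'\le1-f^2$, which is impossible if $f>1$ everywhere.

### 3.1 Steady Shear and Long Strokes

**Lemma 1.** *Every kneaded solution exists for all $s$, stays in a compact set, and has $r_\perp\to0$. Under steady shear every solution tends to the critical state.*

*Proof.* By (4), $\xi'\le k-f_0\xi$. So $\xi$ stays away from 1, and $A$ is bounded below. Since $f\to\infty$, $y$ is bounded above. Moreover $|r_\perp|$ decays at least like $\exp(-f_0\tau)$. Regard $z$ and $\zeta$ as functions of $\rho=r:d$. Then (5) and (7) hold up to errors $O(|r_\perp|)$, which are integrable in $\tau$.

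Fix $y_1<y_c$. On any part of a stroke with $y\le y_1$, the first identity in (7) gives $\Delta y\ge c\,\Delta\tau-C$. Here $c,C>0$ do not depend on the stroke, because $\zeta$ is bounded and $f_0\le\Phi_y\le1$. Hence $y$ cannot diverge within a stroke.

Let a stroke end at level $y_e$. If it has visited $y\ge y_1$, then $y_e\ge y_1-C$. Otherwise $S\le\text{const}\int_{-\infty}^{y_e+C}w\,dy$. In both cases $y_e$ is bounded below. This proves compactness, so that $\tau\to\infty$ and $r_\perp\to0$.

Under steady shear the solution is bounded for the same reasons. The last identity in (7) shows that $(z-1)^2+(f-1)^2$ is integrable. It has a bounded derivative, so it tends to zero. ∎

*Proof of (b).* At the critical state the Jacobian of (5) has trace $-B-f_y<0$ and determinant $2Bf_y>0$. The transverse eigenvalues equal $-1$. By Lemma 1, steady shear therefore attracts any compact set $K$ uniformly, and its flow has a Lipschitz constant at most $C\exp(-2\gamma s)$ on $K$.

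Enlarge $K$ to contain the critical state and a closed ball around its mirror image. For large $S$, the map $M$ sends $K$ into this ball, with Lipschitz constant at most $\exp(-\gamma S)$. The contraction principle gives the pattern and the estimate. ∎

### 3.2 Closed Stress Loops

From now on we assume the hypotheses of (a) and work in the plane. A *loop* is a closed curve made of a $+$ stroke and a $-$ stroke, of possibly different lengths $S_+$ and $S_-$. Its *ratchet* is $R=S_+-S_-$. It is *symmetric* if its strokes are mirror images of each other. Fixed points of $M^2$ are loops with $S_+=S_-=S$.

**Lemma 2.** *The mirror-symmetric region*

$$\mathcal R=\Big\{y<y_c,\quad |z|<\tfrac43,\quad f(|z|-f)<\tfrac65(1-f^2)\Big\}$$

*is forward invariant and contains every loop.*

*Proof.* At $|z|=4/3$, $|z|$ decreases because $f>3/4$. At $y=y_c$, $y$ decreases except at the equilibrium. The third condition reads $|z|<(6-f^2)/(5f)$. On its boundary with $z<0$, both $|z|$ and $f$ decrease. On its boundary with $z>0$ we have $1-fz=-fP/6$, and

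$$\big[fP-\tfrac65(1-f^2)\big]'=P\big[f_y(z+\tfrac25f)-\tfrac16Bf^2\big]<P\big[\tfrac18f-\tfrac16f^2\big]<0 .$$

This proves invariance.

By (7), $f(z^2-1)$ has zero mean on a loop, and $|z|$ is not constant. So the loop passes from $|z|<1$ to $|z|>1$. This requires $z=1$ and $f<1$, which is a point of $\mathcal R$. ∎

In $\mathcal R$ we have $z'>0$ for $z\le1$, and $P'>0$ at $P=0$. Hence every point with $z\le1$ lies on an orbit which *descends* ($P<0$) to a lowest level $y=m$ and then *ascends* to the critical state. We call this orbit $O_m$, and $m$ its *label*. At the bottom $\omega=(1-f^2)\delta m$, so $\omega>0$ means increasing label.

Follow a point along $O_m$ with $z\ge0$, and let $\bar m$ be the label of its mirror image. The velocity of the mirror image has $\omega=2f(z^2-1)$. So $\bar m$ decreases for $z<1$ and increases for $z>1$. It equals $m$ at $z=0$ and tends to the label $m_*$ of the point $(-1,y_c)$.

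If $m<m_*$, then $O_m$ lies below $O_{m_*}$ and passes $z=0$ inside $\mathcal R$. Thus $\bar m$ attains a minimum $\mu(m)<m$ at $z=1$. The function $\mu$ increases, since labels increase with $y$ along both lines $z=\pm1$. For every $m'\in(\mu(m),m_*)$ there is exactly one point $T(m,m')$ on $O_m$ with $z>1$ and $\bar m=m'$. By transversality it is a $C^1$ function of $(m,m')$.

### 3.3 The Strain of Neighboring Strokes

Consider an arc of an orbit in $\mathcal R$ which starts at $z=-b<-1$. Displace it to a neighboring orbit with $\omega>0$. We use a reference displacement $(\delta\zeta,\delta y)=(-\lambda\eta,\eta)$ with this $\omega$. On the descent we set $\lambda=0$, so that $\eta=\omega/(1-fz)$. On the ascent we continue it by (8).

Subscripts 0 and 1 on $\eta,\omega,t$ refer to the start and the end of the arc. Put $\kappa_1=\kappa/B(1)$.

**Lemma 3.** *On the descent $\eta\le\eta_0\exp(\kappa_1/20)$. On the ascent $\lambda$ is finite and nonnegative, $\eta>0$, and $w\eta$ decreases.*

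*Proof.* On the descent, (9) gives $\eta'/\eta=f_y(z^2-1)/(1-fz)$, which is positive only for $z<-1$. Use $d\tau=dz/[B(1-fz)]$ and $(1+f|z|)^2\ge4f|z|$. Then

$$\ln\frac{\eta}{\eta_0}\le\kappa_1\int_1^{4/3}\frac{z^2-1}{4z}\,dz<\frac{\kappa_1}{20}.$$

On the ascent, (8) gives

$$\lambda'=B\lambda(\lambda-f)+f_y(\lambda+z)+(g-\ell\lambda)\Delta,\qquad \Delta=1-fz+\lambda P=\omega/\eta .$$

As long as $\lambda$ is finite, $\eta$ and $\Delta$ are positive. Since $\lambda'>0$ at $\lambda=0$, we have $\lambda\ge0$.

We claim that $\lambda<\Lambda:=(z+3f-3)/2$. This holds at the bottom, where $\Lambda=2f-3/2>0$. At a first contact,

$$(\Lambda-\lambda)'=BQ_0-f_y(3f-\tfrac32)-(g-\ell\Lambda)\Delta,\qquad Q_0=\tfrac12(1-fz)+\Lambda(f-\Lambda).$$

Since $B\ge1$, $\ell\ge0$ and $\Delta>0$, this is positive whenever

$$Q:=Q_0-\tfrac1{16}f(3f-\tfrac32)-\tfrac25(1-fz+\Lambda P)>0 .$$

The polynomial $Q$ is concave in $z$, and $f\le z\le4/3$. At the ends of this interval,

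$$160\,Q|_{z=f}=-366f^2+735f-344,\qquad 160\,Q|_{z=4/3}=-54f^2+79f-24 .$$

Both expressions are concave in $f$. They equal $11/8$ and $39/8$ at $f=3/4$, and $25$ and $1$ at $f=1$. So $Q>0$, and no contact occurs.

Finally, $(\ln w\eta)'=-(B-P\ell)\lambda-f_y$. This is negative, because (6) gives $P\ell\le2BP/z$, and $P/z<7/16$. ∎

Write the actual displacement of each endpoint as

$$(\delta\zeta,\delta y)=(-\lambda\eta,\eta)+t\,(1-fz,P).$$

The strain of the descent is $\int wh\,d\zeta/(1-fz)$, which we differentiate at fixed $\zeta$. The reference displacement adds no strain on the ascent, and a shift $t$ along the orbit adds $wht$. So the strain $S$ of the arc changes by

$$\delta S=\big[wht\big]_0^1+L,\qquad L=\int_{\rm descent}wh\,\eta\Big(g+\frac{f_yz}{1-fz}\Big)d\tau .\tag{11}$$

Here $L>0$, because $g\ge3\kappa$ and $f_yz/(1-fz)>-\kappa$.

**Lemma 4.** *If the arc ends at $-1<z\le0$ or at $z>1$, then*

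$$\delta S=\Big[wh\,\frac{\delta\zeta-z\,\delta y}{1-z^2}\Big]_0^1-J\quad\text{with}\quad J>0.\tag{12}$$

*Proof.* We have $\delta\zeta-z\,\delta y=t(1-z^2)-(z+\lambda)\eta$. So (12) holds with

$$J=\Big[wh\,\eta\,\frac{z+\lambda}{z^2-1}\Big]_0^1-L .$$

By Lemma 3 the end contributes a nonnegative term. The start contributes $W\,b/(b^2-1)$, where $W$ is the initial value of $wh\eta$.

Let $f_s$ be the initial value of $f$, and put $Y=f_s/(1-f_s^2)\ge12/7$. Since $b<(6-f_s^2)/(5f_s)$,

$$\frac b{b^2-1}>5Y\,\frac{6-f_s^2}{36-f_s^2}\ge\frac57Y .$$

On the descent, $f\le f_s$ and $wh\eta\le1.004\,W$. The part $z<0$ lasts at most $\int_0^{4/3}dz/(1+3z/4)=\frac43\ln2$. The part $z>0$ lasts at most $\int_0^{f_s}dz/(1-f_sz)\le Y$. On that part,

$$\int\frac{f_yz}{1-fz}\,d\tau\le\kappa\int_0^{f_s}\frac{f_s\,dz}{(1-f_sz)^2}\le\kappa Y .$$

Therefore

$$L/W\le1.004\Big[\tfrac25\big(\tfrac43\ln2+Y\big)+\tfrac1{16}Y\Big]<0.38+0.47\,Y<\tfrac57Y,$$

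which gives $J>0$. ∎

### 3.4 Asymmetric Loops Ratchet

**Lemma 5.** *Every loop with $R=0$ is symmetric.*

*Proof.* Let $u$ be the unmirrored stress ratio, so that $u=\pm z$ on a $\pm$ stroke. Let the $+$ stroke run from $u_-$ to $u_+$. The loop visits both $|u|<1$ and $|u|>1$, and after mirroring we may assume that it visits $u>1$. Since $z$ crosses $\pm1$ only upward, this forces $u_-<1<u_+$. Let $m_1$ and $m_2$ be the labels of the $+$ and the $-$ stroke.

Keep $m_1$ fixed and raise $m_2$. The ends of the $-$ stroke slide along the fixed orbit, whose velocity in the coordinates of the $-$ stroke is $(-1-fz,-z-f)$. For a slide by $\delta\tau$ we get $(\delta\zeta-z\,\delta y)/(1-z^2)=-\delta\tau$. So the bracket in (12) equals $\delta S_+$, and

$$\delta R=J>0\qquad\text{whenever }0\le u_-<1\text{ or }u_-<-1.\tag{13}$$

*Case $0\le u_-<1$.* Both reversal points lie on $O_{m_1}$ and have $\bar m=m_2$. Lower $m_2$ to the minimum of $\bar m$. The loop shrinks to the point with $z=1$, where $R=0$. By (13), the original loop has $R>0$.

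*Case $u_-<-1$.* The two strokes end at $T(m_1,m_2)$ and $T(m_2,m_1)$. If $m_1=m_2$, the loop is symmetric. Otherwise, after mirroring, $m_1<m_2$. Lower $m_2$ to $m_1$. Both points persist, because $\mu$ is increasing, and we arrive at a symmetric loop. By (13), the original loop has $R>0$.

*Case $-1\le u_-<0$.* The $-$ stroke ends at $0<z\le1$, so $\mu(m_2)\le m_1<m_2<m_*$. If $u_-=-1$, the previous argument applies by continuity. Otherwise prolong the $-$ stroke to $T(m_2,m_1)$, and the $+$ stroke backward to the same state. The enlarged loop has a positive ratchet by the second case. The added loop is the mirror image of one in the first case, so its ratchet is negative. Ratchets add, and hence $R>0$. ∎

### 3.5 One Symmetric Loop per Amplitude

The strokes of symmetric loops run from $(-b,y)$ to $(b,y)=T(m,m)$, with $m<m_*$. Let $S(m)$ be their strain.

**Lemma 6.** $dS/dm>0$.

*Proof.* Outside integrals, $f,w,h$ are taken at the reversal level. The end moves by $(\delta\zeta,\delta y)$ and the start by $(-\delta\zeta,\delta y)$. So

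$$\omega_0=(1+fb)\delta y-(b+f)\delta\zeta,\qquad \omega_1=(1-fb)\delta y-(b-f)\delta\zeta .\tag{14}$$

Solving, and using the second identity in (9), we find

$$\delta\zeta=-\frac{\omega_0\omega_1N}{2f(b^2-1)},\qquad N=\int\frac{f_y(z^2-1)}{\omega}\,d\tau .\tag{15}$$

Moreover $-\delta\zeta=(1+fb)t_0$ and $\delta y=\eta_0-(b+f)t_0=\eta_1+(b-f)t_1$. Hence

$$t_0=\frac{\eta_0\omega_1N}{2f(b^2-1)},\qquad (b-f)(t_1-t_0)=\eta_0-\eta_1-2bt_0 .$$

By (11), it suffices to show that $2bt_0<\eta_0-\eta_1$.

Only $|z|>1$ contributes positively to $N$, and there $f_y\le\kappa_1Bf$.

On $z>1$, the function $(z^2-1)/\omega$ has logarithmic derivative at least $\frac23Bf$. For $fz\le1$ this follows directly from (9). For $fz>1$ we use $fz-1<fP/6$, which holds in $\mathcal R$, and $z^2-1\ge zP$. This part therefore contributes at most $\frac32\kappa_1(b^2-1)$ to $\omega_1N$.

On $z<-1$ we have $z^2-1\le b^2-1$ and $Bf/\omega\le(1/\omega)'$. Furthermore,

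$$\frac{\omega_1}{\omega|_{z=-1}}\le\exp\Big(-\int_{-1}^1\frac{f\,dz}{1-fz}\Big)\le\frac17 .$$

This part contributes at most $\frac17\kappa_1(b^2-1)$. With $b/f<16/9$ we obtain

$$2bt_0\le\tfrac{16}9\big(\tfrac32+\tfrac17\big)\kappa_1\eta_0<3\kappa_1\eta_0 .$$

Next, $(f-z)/(1-fz)$ increases with $f$ for $|z|<1$. So the depth of the arc satisfies

$$y-m\ge\frac1{B(1)}\int_{-1}^{3/4}\frac{3/4-z}{1-3z/4}\,dz=\frac{7/3-(7/9)\ln4}{B(1)}>\frac{5}{4B(1)} .$$

Lemma 3 and $g\ge3\kappa$ now give

$$\eta_1/\eta_0\le\exp\big(\tfrac1{20}\kappa_1-\tfrac{15}4\kappa_1\big)=\exp(-3.7\kappa_1)<1-3\kappa_1,$$

where the last step uses $\kappa_1\le1/16$. ∎

### 3.6 Convergence

Bonino's theorem [14] concerns an orientation-reversing homeomorphism of the sphere without points of least period two. It states that the non-fixed points are covered by invariant open sets on which the map is conjugate to $(x_1,x_2)\mapsto(x_1+1,-x_2)$ or to $(x_1,x_2)\mapsto\frac12(x_1,-x_2)$. In particular, no orbit accumulates at a non-fixed point.

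*Proof of (a).* On the plane, $M$ is continuous, injective and orientation-reversing. By Lemma 5, every fixed point of $M^2$ is fixed by $M$. By Lemma 6, there is at most one such point.

To make $M$ surjective, take a sequence of copies of the plane and embed each in the next by $M$. Their increasing union is again a plane [18], and $M$ induces a homeomorphism of it. There are no new periodic points, since every point enters the first copy under iteration. Add a fixed point at infinity and apply Bonino's theorem. Orbits are bounded by Lemma 1. So a fixed point $x_*$ exists, and every orbit in the plane converges to it.

By (9), the derivative of $M$ at $x_*$ has determinant $-\omega_1/\omega_0\in(-1,0)$. Its eigenvalues are therefore real. An eigenvector for $\pm1$ has $\omega\ne0$, because the system (14) is nonsingular.

- An eigenvector for $+1$ would be tangent to the symmetric family and have $\delta S=0$. This contradicts Lemma 6.
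- For an eigenvector for $-1$, the stroke maps $(\delta\zeta,\delta y)$ to $(\delta\zeta,-\delta y)$. The bracket in (12) then vanishes, which gives the contradiction $0=\delta S=-J$.

So $x_*$ is hyperbolic. It is not a saddle, since a saddle attracts only a countable union of nowhere dense sets. Hence it is exponentially stable in the plane.

In the full stress space, $M$ is locally Lipschitz and contracts $|r_\perp|$ by a factor bounded away from 1 near $x_*$. So $x_*$ is exponentially stable there too. By Lemma 1, the limit set of any orbit is a nonempty compact invariant subset of the plane. It therefore contains $x_*$, and the orbit converges to $x_*$ exponentially.

The form of the pattern follows from $r_\perp=0$ and $Mx_*=x_*$. Its lowest level $m$ increases with $S$ by Lemma 6. At that level $z=f(m)$, and (3) can be solved uniquely for $e$. ∎

### 3.7 A Law That Does Not Forget

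The lower bound on $g$ in (10) cannot simply be omitted. In (5) take $B=h=1$, a constant $w$, and a constant $f\in(3/4,1)$. There is a symmetric stroke with $1<b<1/f$, because $\int_{-b}^b(z-f)\,dz/(1-fz)$ changes sign on that interval.

Add to $f$ a small nondecreasing function $\epsilon\chi(y)$, which varies only in a short interval just below the reversal level. Since $1-fz>0$, the calculation for the descent applies to the whole stroke. Together with (15) it gives

$$\frac{\delta S}{w\eta_0}=\epsilon\int\frac{\chi_y}{1-fz}\Big[z-\frac{z^2-1}{f(b^2-1)}\Big]d\tau+O(\epsilon^2).$$

Near $z=\pm b$ the bracket is close to $\pm b-1/f<0$. Hence $dS/dm<0$ for small $\epsilon$.

This strict inequality survives if we make $f$ strictly increasing by a much smaller change, continue it beyond 1 above the loop, and take $g$ to be a sufficiently small positive constant. All other hypotheses of (a) can be kept. Now $S(m)\to0$ as $m\to-\infty$, because $w\to0$ while the depth and, by (7), the duration of the stroke stay bounded. So some amplitude carries two different periodic patterns. Yet steady shear still erases every initial state, by Lemma 1.

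## 4. CONCLUSIONS

We studied kneading at constant volume in two standard hypoplastic laws. Under explicit conditions, which a published sand calibration meets over most of its density range, the history is erased for all initial stresses and at every amplitude. The remaining pattern depends only on the amplitude and the solid fraction, and it identifies the latter. For long strokes the transient ends well within the first period, as observed in [1].

These are statements about homogeneous samples whose state consists of stress and density. They are not derived from particle dynamics, and they do not cover laws with an additional fabric variable. Outside the conditions of part (a), in particular for the densest packings, small amplitudes remain open.

## 6. NOMENCLATURE

- $\sigma$, $p$, $h_s$ – stress tensor, pressure, granular hardness, Pa
- $D$ – strain rate tensor, s$^{-1}$
- $e$, $\nu$ – void ratio, solid fraction, dimensionless
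- $r$, $z$ – deviatoric stress ratio and its normalized planar component, dimensionless
- $y$, $m$ – logarithmic pressure and its minimum on an orbit, dimensionless
- $f$, $w$ – density factor, compliance factor, dimensionless
- $s$, $S$, $R$ – accumulated strain, stroke length, ratchet, dimensionless
- $\tau$ – rescaled strain, dimensionless
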